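\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{Doubling estimates for $p$-harmonic functions\\ down to exponentially small scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative unique continuation estimate for the equation
\[
\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0
\]
in every dimension $n$. If $u$ has doubling index at most $N$ at unit scale and $p\ge C_0nN$, then a doubling inequality with exponent $40N$ holds at all scales above $\exp(-c_0\,p/(nN))$. The constants are absolute. The proof uses the non divergence form of the equation.
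\end{abstract}

\section{Introduction}

Let $1<p<\infty$ and $n\ge2$. Weak solutions of
\begin{equation}\label{eq:div}
\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0
\end{equation}
in an open subset of $\R^n$ are called $p$-harmonic. Away from their critical points they satisfy
\begin{equation}\label{eq:main}
a_{ij}u_{ij}=0,\qquad a_{ij}=\delta_{ij}+(p-2)\nu_i\nu_j,\qquad \nu=\nabla u/|\nabla u|,
\end{equation}
where repeated indices are summed. Their gradients are H\"older continuous, by the work of Ural'ceva \cite{Ural}, Lewis \cite{Lewis} and others. Jin and Silvestre \cite{JS} obtained the same regularity for the flow $u_t=a_{ij}u_{ij}$ by maximum principles alone. Recent progress includes the $C^{p'}$-regularity theorem of Lee and Oh \cite{LO} and the $C^{1,\alpha}$ estimate for $p=\infty$ in \cite{OAI}.

These results say that the oscillation of $u$ near a critical point decays at least at a certain rate. Much less is known in the opposite direction. For $n\ge3$ and $p\ne2$, it is a long standing open problem whether a nonconstant $p$-harmonic function can be constant on a ball; see Lindqvist \cite{Lind}. In the plane it cannot, as shown by Alessandrini \cite{Ales}, Bojarski--Iwaniec \cite{BI} and Manfredi \cite{Man}, and there is a planar frequency formula due to Zhang \cite{Zhang}. In higher dimensions, Granlund and Marola \cite{GM} proved unique continuation assuming that a frequency function is bounded, and the axially symmetric case is treated in \cite{Axial}. The theorem of Armstrong and Silvestre \cite{AS} for fully nonlinear equations does not apply, since $a_{ij}$ is discontinuous at $\nabla u=0$. Ellipticity alone cannot suffice, in view of the counterexamples of Pli\'s \cite{Plis}, Miller \cite{Miller} and Martio \cite{Martio}.

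We prove the following estimate, which requires no symmetry and no information on the critical set. We write $B_r(x)$ for the ball of radius $r$ centered at $x$, and $B_r=B_r(0)$.

\begin{thm}\label{thm:main}
There are absolute positive constants $c_0$, $C_0$ and $C$ with the following property. Let $n\ge2$, $N\ge1$ and $C_0nN\le p<\infty$. Let $u$ be a bounded $p$-harmonic function in $B_4\subset\R^n$ such that
\begin{equation}\label{eq:index}
\osc_{B_4}u\le e^N\osc_{B_1}u .
\end{equation}
Then for every $x\in B_1$,
\begin{equation}\label{eq:doubling}
\osc_{B_s(x)}u\le C\Big(\frac sr\Big)^{40N}\osc_{B_r(x)}u
\qquad\text{whenever}\quad \exp\Big(-\frac{c_0\,p}{nN}\Big)\le r\le s\le2 .
\end{equation}
\end{thm}

In particular, a nonconstant $u$ is not constant on any ball of radius $\exp(-c_0p/(nN))$ centered in $B_1$. Theorem \ref{thm:main} does not settle the unique continuation problem for a fixed $p$, because it says nothing below that scale. It does constrain any counterexample, as the next two corollaries show.

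\begin{cor}\label{cor:level}
Under the assumptions of Theorem \ref{thm:main}, if $u$ is not constant, then
\[
|\{x\in B_1:u(x)=k\}|\le Ce^{-cp}\quad\text{for every }k\in\R,
\]
where $C,c>0$ depend only on $n$ and $N$.
\end{cor}

\begin{cor}\label{cor:cone}
Let $\Gamma\subset\R^n$ be a cone with vertex $0$ which contains a ball $B_\delta(x_0)$, where $|x_0|=1/2$ and $\delta<1/2$. There is $c>0$, depending only on $\delta$, such that the following hold when $cp\ge n$.
\begin{enumerate}
\item[(i)] If $u$ is $p$-harmonic in $B_1$ and vanishes in $\Gamma\cap B_1$, then $u(x)=O(|x|^{cp/n})$ as $x\to0$.
\item[(ii)] If $u$ is $p$-harmonic in $\R^n$, vanishes in $\Gamma$, and $u(x)=O(|x|^{cp/n})$ as $|x|\to\infty$, then $u\equiv0$.
\end{enumerate}
\end{cor}

Infinity harmonic functions are local uniform limits of $p$-harmonic functions \cite{BDM,Jensen}. Thus the restriction on $r$ in \eqref{eq:doubling} disappears in the limit $p=\infty$.

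The proof uses no integral frequency function. Suppose that $|u|\le|x|^\beta$ in an annulus, with equality at a point $a$. We first show that $|\nabla u|$ is bounded by the gradient of Aronsson's planar infinity harmonic function of degree $\beta$ \cite{Aronsson}, evaluated at the same radius and the same height. The loss is a factor $1+O(n/p)$. Bounding a gradient by that of a lower dimensional model is an idea of Modica \cite{Modica}, which was developed for eigenfunctions by Kr\"oger \cite{Kroger} and Bakry--Qian \cite{BQ}.

We then turn this upper bound for $|\nabla u|$ into a lower bound for $u$. Integrating along the streamlines of the model that start at $a$, we bound $u$ from below on a surface of revolution. An explicit subsolution carries this bound inward along the ray through $a$. The result, Proposition \ref{prop:ray}, is that $u$ cannot decay faster than $|x|^\beta$, up to an error $O(n/p)$. Allowing $\beta$ to increase slowly toward the center absorbs the error, and this determines the range of $r$ in \eqref{eq:doubling}.

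The paper is arranged as follows. Section \ref{sec:prelim} contains standard facts and a Bernstein inequality. The gradient comparison is proved in Section \ref{sec:grad}, and the lower bound along rays in Section \ref{sec:ray}. In Section \ref{sec:proof} we deduce the results stated above. Two direct calculations are placed in the appendices.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper we set
\[
\va=\frac{n-1}{p-1}\le\frac np,\qquad\text{and assume}\quad \va\le\frac1{100}.
\]
Unless stated otherwise, $C$ denotes an absolute constant. Where $\nabla u\ne0$, we write $\phi_\nu=\nabla\phi\cdot\nu$ and $\nabla_T\phi=\nabla\phi-\phi_\nu\nu$.

We use the following classical facts, for which we refer to \cite{Lewis,Lind}.

\begin{thm}\label{thm:classical}
A $p$-harmonic function $u$ is $C^1$. It is smooth in $\{\nabla u\ne0\}$, where it satisfies \eqref{eq:main}. If $\Omega$ is a bounded open set, $u$ is $p$-harmonic and $w$ is a weak subsolution of \eqref{eq:div} in $\Omega$, both are continuous in $\overline\Omega$, and $w\le u$ on $\partial\Omega$, then $w\le u$ in $\Omega$.
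\end{thm}

The next lemma is a Bernstein type computation, related to Lemma 3.1 of \cite{JS} and to \cite{KN}.

\begin{lem}\label{lem:touch}
Let $u$ be $p$-harmonic near $x_0$ with $\nabla u(x_0)\ne0$, and let $\phi\in C^2$. If $\log|\nabla u|-\phi$ has a local maximum at $x_0$, then at this point
\[
(p-1)\Big(\frac1\va-1\Big)\phi_\nu^2\le a_{ij}\phi_{ij}+(p-2)|\nabla_T\phi|^2 .
\]
\end{lem}

\begin{proof}
Let $\ell=\log|\nabla u|$. Differentiating \eqref{eq:main}, we see that each $u_k$ is annihilated by
\[
\mathcal L=a_{ij}\partial_{ij}+2(p-2)\nabla_T\ell\cdot\nabla .
\]
Let $S$ be the restriction of $\nabla^2u/|\nabla u|$ to $\nu^\perp$. Since $\nabla^2u\,\nu=|\nabla u|\nabla\ell$, the chain rule gives
\[
\frac{\mathcal L|\nabla u|}{|\nabla u|}=|S|^2+(p-1)|\nabla_T\ell|^2,\qquad
\mathcal L\ell=|S|^2+(p-2)|\nabla_T\ell|^2-(p-1)\ell_\nu^2 .
\]
Equation \eqref{eq:main} says that $\operatorname{tr}S=-(p-1)\ell_\nu$. Hence
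\[
|S|^2\ge\frac{(p-1)^2}{n-1}\,\ell_\nu^2=\frac{p-1}{\va}\,\ell_\nu^2 .
\]
At $x_0$ we have $\nabla\ell=\nabla\phi$ and $\mathcal L\ell\le a_{ij}\phi_{ij}+2(p-2)|\nabla_T\phi|^2$. The lemma follows.
\end{proof}

We also need a Lipschitz estimate whose constant is independent of $n$ and $p$.

\begin{lem}\label{lem:lip}
If $u$ is $p$-harmonic in $B_r(x)$, then $|\nabla u(x)|\le17r^{-1}\osc_{B_r(x)}u$.
\end{lem}

\begin{proof}
We may assume that the ball is $B_1$, that $u\in C^1(\overline B_1)$, $0\le u\le1$ and $\nabla u(0)\ne0$. Let $\eta=1-|x|^2$ and $\psi=-\log\eta$. At a maximum point of $\eta e^{-u}|\nabla u|$ we apply Lemma \ref{lem:touch} with $\phi=u+\psi$. We have $|\nabla\psi|\le2/\eta$ and $a_{ij}\psi_{ij}\le7(p-1)/\eta^2$. Therefore
\[
(|\nabla u|+\psi_\nu)^2\le11/\eta^2,
\]
and so $\eta|\nabla u|\le6$ at that point. It follows that $|\nabla u(0)|\le6e<17$.
\end{proof}

\section{Gradient estimates by comparison with planar solutions}\label{sec:grad}

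Fix $\beta\ge2$. For $\chi\in[0,\pi]$, let
\begin{equation}\label{eq:model}
\rho(\chi)=\Big(\frac{\beta-\cos^2\chi}{\beta-1}\Big)^{\frac{\beta-1}2},\qquad
\theta(\chi)=\int_0^\chi\frac{\sin^2t}{\beta-\cos^2t}\,dt,\qquad L=\theta(\pi).
\end{equation}
Then $1\le\rho\le\sqrt e$ and $L\le\pi/2$. Define $g$ on $[0,L]$ by
\[
g(\theta(\chi))=\rho(\chi)\cos\chi .
\]
Differentiation gives $g'=-\beta\rho\sin\chi$. Thus $g$ decreases from $1$ to $-1$, and $|g'|\le2\beta$. In polar coordinates, $r^\beta g(\theta)$ is Aronsson's solution \cite{Aronsson}, and its gradient has length $\beta r^{\beta-1}\rho$.

We express this length in terms of the radius and the height. For $r>0$ and $|z|\le r^\beta$, define $\chi=\chi(r,z)$ and $F$ by
\[
z=r^\beta\rho(\chi)\cos\chi,\qquad F(r,z)=\beta r^{\beta-1}\rho(\chi).
\]
The function $F$ is continuous, it is smooth where $|z|<r^\beta$, and $F\ge\beta r^{\beta-1}$. We put
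\[
P=\frac{\beta-1}{\sin^2\chi}.
\]
The following lemma is proved in Appendix \ref{A}.

\begin{lem}\label{lem:F}
The function $F$ is concave in $z$, and $F_z=-P\cos\chi/r$. Moreover, let $u$ be $p$-harmonic near a point $x$ with $|x|=1$, $|u(x)|<1$ and $\nabla u(x)\ne0$. Set
\[
\Psi(y)=\log F(|y|,u(y)),\qquad \lambda=\frac{|\nabla u(x)|}{F(1,u(x))},\qquad \delta=\nu\cdot x-\lambda\cos\chi .
\]
Then at $x$ we have $\Psi_\nu=P\delta$, $|\nabla_T\Psi|\le P$, and
\begin{equation}\label{eq:Psi}
a_{ij}\Psi_{ij}+(p-2)|\nabla_T\Psi|^2\le(p-1)P\Big[(P+1)(1-\lambda^2)+2P\lambda|\delta|-P\delta^2+\va\Big].
\end{equation}
\end{lem}

In the rest of this section and in the next one, $u$ is $p$-harmonic in a neighborhood of $\overline B_R$, where $R\ge1$, and it satisfies
\begin{equation}\label{eq:hyp}
|u(x)|\le|x|^\beta\ \text{ for } r_1\le|x|\le R,\qquad
|\nabla u|\le\beta R^{\beta-1}\ \text{ on }\partial B_R,\qquad
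0<r_1^\beta\le10^{-10}.
\end{equation}

\begin{prop}\label{prop:grad}
Assume \eqref{eq:hyp}. Then
\[
|\nabla u(x)|\le(1+4\va)\,F(|x|,u(x))\quad\text{for}\quad \sqrt{1-1/\beta}\le|x|\le R .
\]
\end{prop}

\begin{proof}
We may replace $u$ by $\kappa u$ with $\kappa<1$ and let $\kappa\to1$ at the end. So we assume that $|u|<|x|^\beta$ in the annulus $r_1\le|x|\le R$.

To remove the influence of the inner boundary, we modify $F$ where it is small. Let $t_0=\log(\beta/2)$. Choose $\Theta\in C^2(\R)$ with
\[
0\le\Theta''\le1,\qquad \Theta'(t)=\tfrac12\ \text{ for }t\le t_0-1,\qquad \Theta(t)=t\ \text{ for }t\ge t_0 .
\]
Then $\Theta(t)\ge t$ and $\Theta(t)\ge(t+t_0-1)/2$ for all $t$. Let $\phi=\Theta(\Psi)$, where $\Psi=\log F(|x|,u)$. We claim that
\begin{equation}\label{eq:claim}
e^{-\phi}|\nabla u|\le(1-6\va)^{-1/2}\quad\text{for }r_1\le|x|\le R .
\end{equation}

On $\partial B_R$ the left hand side is at most $1$. By the maximum principle, $|u|\le er_1^\beta$ in $B_{(1+1/\beta)r_1}$. Thus on $\partial B_{r_1}$, Lemma \ref{lem:lip} gives $|\nabla u|\le93\beta r_1^{\beta-1}$, while $e^\phi\ge\frac\beta3r_1^{(\beta-1)/2}$. Since $r_1^{(\beta-1)/2}\le10^{-5/2}$, the left hand side is at most $1$ there too.

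Suppose that \eqref{eq:claim} fails. Then $\log|\nabla u|-\phi$ has an interior maximum, at which
\[
\lambda=|\nabla u|/F>(1-6\va)^{-1/2}.
\]
The rescaling $u\mapsto r^{-\beta}u(r\,\cdot)$ only adds a constant to $\Psi$ and to $\log|\nabla u|$. It therefore preserves $\lambda$ and the bounds $\frac12\le\Theta'\le1$, $0\le\Theta''\le1$, and we may assume that the maximum point has norm one. There, Lemma \ref{lem:touch} and Lemma \ref{lem:F} yield
\[
(p-1)\Big(\frac1\va-1\Big)(\Theta')^2P^2\delta^2\le\Theta'\big(a_{ij}\Psi_{ij}+(p-2)|\nabla_T\Psi|^2\big)+(p-1)P^2\delta^2+P^2 .
\]
We divide by $(p-1)P\Theta'$, and use \eqref{eq:Psi} and $1/(p-1)\le\va$. This gives
\begin{align*}
(P+1)(\lambda^2-1)&\le2P\lambda|\delta|-\frac{1-3\va}{2\va}P\delta^2+\va+2\va P\\
&\le4\va P\lambda^2+\va+2\va P\ \le\ 6\va(P+1)\lambda^2 .
\end{align*}
Hence $\lambda^2(1-6\va)\le1$, a contradiction. This proves \eqref{eq:claim}.

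If $|x|^2\ge1-1/\beta$, then $F\ge\beta/\sqrt e>\beta/2$, so that $e^\phi=F$. Finally, $(1-6\va)^{-1/2}\le1+4\va$.
\end{proof}

\section{Lower bounds along a ray}\label{sec:ray}

We now assume, in addition to \eqref{eq:hyp}, that
\begin{equation}\label{eq:contact}
u(a)=1\quad\text{for some }a\in\partial B_1 .
\end{equation}
We denote by $\vartheta(x)\in[0,\pi]$ the angle between $x$ and $a$.

\subsection{Integration along streamlines}

For $\chi\in[0,\pi]$ and a unit vector $b\perp a$, let
\[
r(\chi)=\Big(\frac{\beta-1}{\beta-\cos^2\chi}\Big)^{1/2},\qquad
\gamma(\chi)=r(\chi)\big(a\cos\theta(\chi)+b\sin\theta(\chi)\big).
\]
This is the streamline of the planar solution that starts at $a$. It lies in $\{1-1/\beta\le|x|^2\le1\}$. As $b$ varies, these curves fill a surface of revolution $\Sigma$, which is a radial graph over $\{\vartheta\le L\}$.

\begin{lem}\label{lem:surface}
We have $u\ge|x|^\beta g(\vartheta)-C\va$ on $\Sigma$.
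\end{lem}

\begin{proof}
Since $r^{\beta-1}\rho=1$, the value of $|x|^\beta g(\vartheta)$ at $\gamma(\chi)$ is $W=r\cos\chi$, and $F(r,W)=\beta$. Differentiation gives
\[
v:=|\gamma'|=\frac{r\sin\chi}{\beta-\cos^2\chi},\qquad W'=-\beta v,\qquad \beta v\le2\sin\chi .
\]
Let $y(\chi)=W(\chi)-u(\gamma(\chi))$. For $0<\chi<\pi$, the concavity of $F$ in Lemma \ref{lem:F} implies
\[
F(r,u(\gamma))\le\beta+\frac{P\cos\chi}{r}\,y .
\]
Hence, by Proposition \ref{prop:grad},
\[
y'\le-\beta v+(1+4\va)F(r,u(\gamma))\,v
\le8\va\sin\chi+(1+4\va)\frac{\beta-1}{\beta-\cos^2\chi}\,y\cot\chi .
\]
On $(0,\pi/2]$, at points where $y>0$, it follows that
\[
\big(y\sin^{-3/2}\chi\big)'\le8\va\sin^{-1/2}\chi .
\]
As $\chi\to0$ we have $|\gamma-a|=O(\chi^2)$ and $W=1+O(\chi^2)$. Thus $y=O(\chi^2)$ by \eqref{eq:contact}, and integration gives $y\le C\va$ on $[0,\pi/2]$. On $[\pi/2,\pi)$ we have $y'\le8\va$ wherever $y>0$. This completes the proof.
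\end{proof}

\subsection{Propagation toward the center}

The function $|x|^\beta g(\vartheta)$ is not a subsolution of \eqref{eq:div}, because its Laplacian tends to $-\infty$ at the axis. The next lemma, proved in Appendix \ref{B}, shows that a correction of size $\va$ is enough.

\begin{lem}\label{lem:barrier}
There are $L'\in(0,L]$ and $G\in C^2([0,L'])$ such that
\[
G(0)=1,\qquad |G-g|\le C\va\ \text{ on }[0,L'],\qquad G(L')\le-1+C\va,
\]
and $w=|x|^\beta G(\vartheta)$ is a $C^2$ subsolution of \eqref{eq:div} in $\{x\ne0:\vartheta<L'\}$.
\end{lem}

\begin{prop}\label{prop:ray}
There is an absolute constant $C_1\ge1$ such that \eqref{eq:hyp} and \eqref{eq:contact} imply
\[
u(ra)\ge r^\beta-C_1(\va+r_1^\beta)\quad\text{for all }r_1\le r\le1 .
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the part of the cone $\{\vartheta<L'\}$ which lies between $\partial B_{r_1}$ and $\Sigma$. It is contained in $B_1$. We compare $u$ with $w$ on the three pieces of $\partial\Omega$.

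On $\Sigma$, Lemmas \ref{lem:surface} and \ref{lem:barrier} give $u\ge w-C\va$. Where $\vartheta=L'$, we have $u\ge-|x|^\beta\ge w-C\va$. On $\partial B_{r_1}$, we have $u\ge-r_1^\beta\ge w-Cr_1^\beta$.

By Theorem \ref{thm:classical}, $u\ge w-C(\va+r_1^\beta)$ in $\overline\Omega$. It remains to note that $ra\in\overline\Omega$ and $w(ra)=r^\beta$.
\end{proof}

\section{The proof of our main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\omega:=\osc_{B_4}u>0$. Fix $x\in B_1$ and let
\[
M(r)=\max_{|y|\le r}|u(x+y)-u(x)|,\qquad R_0=5/2 .
\]
The maximum is attained on the sphere $|y|=r$. Since $B_1\subset B_2(x)$, \eqref{eq:index} and Lemma \ref{lem:lip} give
\begin{equation}\label{eq:outer}
M(2)\ge\tfrac12e^{-N}\omega,\qquad |\nabla u|\le34\,\omega\quad\text{on }\partial B_{R_0}(x).
\end{equation}

With $C_1$ as in Proposition \ref{prop:ray}, set $K=100C_1$ and fix $A$ with $e^{-A}=\min\{10^{-10},1/(4C_1)\}$. Let
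\[
\beta_0=20N,\qquad T=\frac1{K\va\beta_0}.
\]
Recall that $\va\le n/p\le1/(C_0N)$. We take $C_0$ so large that $\va\le1/100$, $T\ge4$ and $2AK\va\le1$, and we set $c_0=1/(80K)$.

We compare $M$ with a power whose exponent varies slowly. For $0\le t\le T$, define
\[
E(R_0e^{-t})=\exp\Big(-\beta_0t-\frac{K\va\beta_0^2}{2}t^2\Big).
\]
The logarithmic slope $rE'(r)/E(r)$ lies in $[\beta_0,2\beta_0]$. If $\beta$ is its value at $r_0$, then
\begin{equation}\label{eq:tangent}
\frac{E(r)}{E(r_0)}=\Big(\frac r{r_0}\Big)^\beta\exp\Big(-\frac{K\va\beta_0^2}2\log^2\frac r{r_0}\Big).
\end{equation}

Fix $r_*$ with $\exp(-c_0p/(nN))\le r_*\le2$, and let $\underline r=e^{-A/\beta_0}r_*$. Our choice of constants gives
\[
\log(R_0/\underline r)\le1+\frac T4+\frac A{\beta_0}\le T,
\]
so $E$ is defined on $[\underline r,R_0]$. Let $r_0$ be a maximum point of $m=M/E$ on this interval. We claim that
\begin{equation}\label{eq:mono}
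m(r_*)\ge e^{-2A}m(r_0).
\end{equation}

If $r_0\le r_*$, this follows from $M(r_*)\ge M(r_0)$ and $E(r_*)\le e^{2A}E(r_0)$. So suppose that $r_0>r_*$. Let $\beta$ be the logarithmic slope of $E$ at $r_0$, and set
\[
v(y)=\pm\frac{u(x+r_0y)-u(x)}{M(r_0)},\qquad R=\frac{R_0}{r_0},\qquad r_1=\frac{\underline r}{r_0},\qquad \sigma=\Big(\frac{r_*}{r_0}\Big)^\beta .
\]
The sign is chosen so that $v(a)=1$ for some $a\in\partial B_1$.

Let us check \eqref{eq:hyp} for $v$. The maximality of $m(r_0)$ and \eqref{eq:tangent} give $|v(y)|\le|y|^\beta$ for $r_1\le|y|\le R$. Next, $r_1^\beta\le e^{-A}\sigma\le10^{-10}$. Finally, by \eqref{eq:tangent} and \eqref{eq:outer},
\[
\beta M(r_0)R^\beta\ge\beta\,m(2)E(R_0)\ge10\,e^{-N}(5/4)^{20N}\omega\ge34R_0\,\omega,
\]
which implies $|\nabla v|\le\beta R^{\beta-1}$ on $\partial B_R$. Proposition \ref{prop:ray} now gives
\begin{equation}\label{eq:lower}
\frac{M(r_0r)}{M(r_0)}\ge r^\beta-C_1\va-\frac\sigma4\quad\text{for }r_1\le r\le1 .
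\end{equation}

Suppose that $\sigma<4C_1\va$. Then $\sigma<1/e$, so we may take $r=e^{-1/\beta}$ in \eqref{eq:lower}. Using again the maximality of $m(r_0)$, together with \eqref{eq:tangent} and $\beta\le2\beta_0$, we obtain
\[
\frac1e-2C_1\va\le\frac{E(r_0r)}{E(r_0)}\le\frac1e\exp\Big(-\frac{K\va}8\Big)\le\frac1e\Big(1-\frac{K\va}{16}\Big).
\]
This is impossible, because $K>32eC_1$. Hence $\sigma\ge4C_1\va$. Taking $r=r_*/r_0$ in \eqref{eq:lower}, we find
\[
\frac{M(r_*)}{M(r_0)}\ge\frac\sigma2\ge\frac12\,\frac{E(r_*)}{E(r_0)} .
\]
This proves \eqref{eq:mono}.

For $r_*\le s\le2$, it follows from \eqref{eq:mono} that
\[
M(s)\le m(r_0)E(s)\le e^{2A}\Big(\frac s{r_*}\Big)^{2\beta_0}M(r_*).
\]
Since $M(r)\le\osc_{B_r(x)}u\le2M(r)$, we obtain \eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Let $Z=\{x\in B_1:u(x)=k\}$ and $r_p=\exp(-c_0p/(nN))$. Take $x\in Z$ and $r_p\le r\le1$. By \eqref{eq:doubling}, $\osc_{B_r(x)}u>0$. There is $y\in\overline B_r(x)$ with $|u(y)-k|\ge\frac12\osc_{B_r(x)}u$. By Lemma \ref{lem:lip} and \eqref{eq:doubling},
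\[
|\nabla u|\le C2^{40N}r^{-1}\osc_{B_r(x)}u\quad\text{in }B_{r/2}(y).
\]
Thus $B_{2r}(x)$ contains a ball of radius $\eta r$ which misses $Z$, where $\eta>0$ depends only on $N$.

Choose a large odd integer $J=J(n,N)$. Divide a cube of side $l\in[8r_p,1]$ into $J^n$ equal cubes. Then at least one of them misses $Z$. Indeed, either the central one does, or we apply the previous paragraph with $x$ in the central cube and $r=l/8$. Starting from a cover of $B_1$ by $2^n$ unit cubes and iterating, we get
\[
|Z|\le2^n(1-J^{-n})^{\log(1/(8r_p))/\log J}\le Ce^{-cp}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Let $c_1=\min\{1/C_0,\,c_0/\log(1/\delta)\}$, $c=c_1/2$ and $N=c_1p/n\ge1$. Whenever $u$ is bounded and $p$-harmonic in $B_{4r}$, we have
\[
\osc_{B_r}u\le e^{-N}\osc_{B_{4r}}u .
\]
Otherwise Theorem \ref{thm:main} would apply to $u(r\,\cdot)$, and would show that this function is not constant in $B_\delta(x_0)$. Since $N/\log4>cp/n$, iteration toward $0$ gives (i), and iteration toward infinity gives (ii).
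\end{proof}

\appendix
\section{Appendix A}\label{A}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Let $\Phi=\log F$. Since $\beta-\cos^2\chi=(P+1)\sin^2\chi$, we have
\[
\frac{\rho'}\rho=\frac{P\sin\chi\cos\chi}{P+1},\qquad (\rho\cos\chi)'=-\frac{\beta\rho\sin\chi}{P+1}.
\]
Differentiating $z=r^\beta\rho\cos\chi$ and the definition of $F$, we obtain
\begin{equation}\label{eq:diff}
d\chi=\frac{P+1}{r\sin\chi}\Big(\cos\chi\,dr-\frac{dz}F\Big),\qquad
d\Phi=\frac Pr\Big(dr-\cos\chi\,\frac{dz}F\Big).
\end{equation}
Hence $F_z=-P\cos\chi/r$. The function $\cos\chi/\sin^2\chi$ is decreasing in $\chi$, and $\chi$ is decreasing in $z$. Thus $F$ is concave in $z$.

Next we differentiate along a straight line in the $(r,z)$-plane with constant velocity $(\tau,h)$, and denote this derivative by a dot. Along the line, put $\lambda=h/F$ and $\delta=\tau-\lambda\cos\chi$. Then $\dot\Phi=P\delta/r$. At $r=1$, \eqref{eq:diff} gives
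\[
\dot\chi=(P+1)(\delta\cot\chi-\lambda\sin\chi),\qquad
\dot P=-2P\dot\chi\cot\chi,\qquad
\dot\delta=\lambda P\delta\cos\chi+\lambda\dot\chi\sin\chi .
\]
Therefore,
\begin{align}
\ddot\Phi/P&=\dot\delta-\tau\delta-2\delta\dot\chi\cot\chi\notag\\
&=-(P+1)\lambda^2\sin^2\chi+(4P+2)\lambda\delta\cos\chi-\big(1+2(P+1)\cot^2\chi\big)\delta^2 .\label{eq:second}
\end{align}
The choice $(\tau,h)=(1,0)$ shows that $\Phi_{rr}\le0$.

Now take $\tau=\nu\cdot x$ and $h=|\nabla u(x)|$. Then
\[
\Psi_\nu=\dot\Phi=P\delta,\qquad |\nabla_T\Psi|^2=P^2(1-\tau^2).
\]
Using $a_{ij}u_{ij}=0$, we find
\[
a_{ij}\Psi_{ij}=(p-1)\ddot\Phi+(1-\tau^2)\Phi_{rr}+\big(n-1+(p-2)(1-\tau^2)\big)P .
\]
Consequently,
\[
a_{ij}\Psi_{ij}+(p-2)|\nabla_T\Psi|^2\le(p-1)P\Big[\ddot\Phi/P+(P+1)(1-\tau^2)+\va\Big].
\]
Substituting \eqref{eq:second} and $\tau=\delta+\lambda\cos\chi$, we see that the bracket equals
\[
(P+1)(1-\lambda^2)+2P\lambda\delta\cos\chi-\big(P+2+2(P+1)\cot^2\chi\big)\delta^2+\va .
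\]
This implies \eqref{eq:Psi}.
\end{proof}

\section{Appendix B}\label{B}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Let $\mu=p-2$. Then $1/\mu\le2\va$ and $\va\mu\ge(n-1)/2$. We write $t_\pm=\max\{\pm t,0\}$. For $\chi\in[0,\pi]$, define
\begin{gather*}
D=\sin^2\chi+\frac1\mu+28\va(\cos\chi)_+,\qquad
Q=\frac{(\beta-1)\cos\chi-28\va\beta}{D},\\
H=D(\beta+Q\cos\chi)=\beta-\cos^2\chi+\frac\beta\mu+28\va\beta(\cos\chi)_- .
\end{gather*}
Note that $\beta/2\le H\le2\beta$. Let
\[
\tilde\theta(\chi)=\int_0^\chi\frac DH\,dt,\qquad
\log\tilde\rho(\chi)=\int_0^\chi\frac{DQ\sin t}{H}\,dt,\qquad
G(\tilde\theta(\chi))=\tilde\rho(\chi)\cos\chi .
\]
Comparing the integrands with those for $\theta$ and $\log\rho$ in \eqref{eq:model}, we get
\[
|\tilde\theta-\theta|\le C\va/\beta,\qquad |\tilde\rho-\rho|\le C\va .
\]
Let $L'=\min\{L,\tilde\theta(\pi)\}$. Since $|g'|\le2\beta$ and $g(L)=-1$, the estimates for $G$ in the lemma follow.

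We now regard $\chi$ and $\tilde\rho$ as functions of $\vartheta=\tilde\theta$. They satisfy
\[
\chi'=\beta+Q\cos\chi=H/D,\qquad \tilde\rho'=\tilde\rho\,Q\sin\chi .
\]
It follows that
\[
G'=-\beta\tilde\rho\sin\chi,\qquad G''=-\beta\tilde\rho\,(Q+\beta\cos\chi).
\]
In particular $G\in C^2$ and $G'(0)=0$. Thus $w$ is $C^2$ across the axis, and $|\nabla w|=\beta\tilde\rho|x|^{\beta-1}>0$. At $|x|=1$ and $\vartheta>0$, we compute
\begin{align*}
\Delta w&=\beta\tilde\rho\,\big[-Q+(n-2)(\cos\chi-\cot\vartheta\sin\chi)\big],\\
|\nabla w|^{-2}w_iw_jw_{ij}&=\beta\tilde\rho\,\big[(\beta-1)\cos\chi-Q\sin^2\chi\big].
\end{align*}
By the definition of $Q$, the sum $\Delta w+\mu|\nabla w|^{-2}w_iw_jw_{ij}$ equals $\beta\tilde\rho$ times
\begin{equation}\label{eq:sign}
28\va\mu\big(\beta+Q(\cos\chi)_+\big)+(n-2)(\cos\chi-\cot\vartheta\sin\chi).
\end{equation}
By homogeneity and continuity, it suffices to show that \eqref{eq:sign} is nonnegative.

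Suppose first that $\chi\le\pi/2$. On $[0,\pi/2]$ the sine is concave and the cosine is decreasing, so $\int_0^\chi D\,dt\ge\chi D(\chi)/3$. Hence
\[
\vartheta\ge\frac{\chi D}{6\beta}\ge\frac{\chi}{12\chi'},\qquad \cot\vartheta\sin\chi\le12\chi' .
\]
The first term in \eqref{eq:sign} is at least $14(n-1)\chi'$, so the sum is nonnegative.

If $\chi\ge\pi/2$, then $\vartheta\ge\pi/(8\beta)$ and $\cot\vartheta\le3\beta$. In this case \eqref{eq:sign} is at least $14(n-1)\beta-(n-2)(1+3\beta)\ge0$.
\end{proof}

\end{document}
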